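\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\vac}{{\bf 1}}
\newcommand{\tA}{\widetilde{A}(V)}
\newcommand{\tO}{\widetilde{O}(V)}
\newcommand{\tU}{\widetilde{U}(V)}
\newcommand{\tM}{\widetilde{M}(U)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A short proof of the Zhu correspondence for
$\phi$-coordinated modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

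\begin{abstract}
Let $V$ be a weak quantum vertex algebra with a constant $\cS$-map. We give a
short proof of H.~Li's theorem that every module $U$ for Huang's algebra $\tA$
is the degree zero subspace of an $\N$-graded $\phi$-coordinated $V$-module
$L(U)$, and that $U\mapsto L(U)$ is a bijection on classes of irreducible
modules. We realize $L(U)$ inside $\Hom(V,U)$, where the module axiom reduces to
the fact that one power series in two variables is a polynomial. The assumption
of P-B-W type in the original theorem is not needed.
\end{abstract}

\section{Introduction}

Our aim is to simplify the proof of the main theorem of \cite{li-main}, and in
doing so to remove the extra hypothesis under which it was obtained.

For a vertex operator algebra $V$, Zhu \cite{zhu} constructed an associative
algebra $A(V)$ whose irreducible modules correspond to the irreducible
$\N$-graded $V$-modules. The hard part of the correspondence is to produce a
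$V$-module with a prescribed degree zero subspace. Zhu did this by constructing
all the $n$-point correlation functions recursively. Dong, Li and Mason
\cite{dlm} used a quotient of an induced module for a Lie algebra, and Dong and
Jiang \cite{dj} described induced modules by a family of bimodules. In
\cite{li-ind}, Li found the required module inside the regular representation of
\cite{li-reg}.

Huang \cite{huang} gave a variant $\tA$ of Zhu's algebra whose definition uses no
grading of $V$. In \cite{li-main}, Li extended it to weak quantum vertex algebras
with a constant $\cS$-map and related it to the $\phi$-coordinated modules of
\cite{li-phi}, with $\phi(x,z)=xe^{z}$. From an $\tA$-module $U$ he induced a
module $\tM$ for an algebra $\tU$ of modes, and he formed a quotient $L(U)$. The
main result \cite[Theorem 3.6]{li-main} says that $L(U)$ is an $\N$-graded
$\phi$-coordinated $V$-module with $L(U)[0]=U$, which is irreducible if $U$ is.
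It rests on a tensor factorization of $\tU$, called Assumption~A, which was
verified for vertex super-algebras by means of a Lie super-algebra and the P-B-W
theorem, and was left open in general. Given this assumption, a Jacobi identity
for $L(U)$ is obtained in five steps, three of which are inductions. For vertex
algebras, Xu has since developed twisted versions of the theory, through a Lie
algebra in \cite{xu1} and through bimodules in \cite{xu2}.

In this paper, we prove Li's theorem and the resulting bijection for {\em every}
weak quantum vertex algebra with a constant $\cS$-map, without Assumption~A
(Theorem \ref{tmain} and Corollary \ref{cbijection}). The only facts about $V$
that we quote are the elementary identities (\ref{eD}) and (\ref{eskew}) below.

Let us describe the argument. An associative algebra $A$ acts on $\Hom(A,U)$, for
any vector space $U$, by $(v\lambda)(a)=\lambda(av)$. We imitate this formula,
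with $Y(a,x)v$ in place of $av$. Let $H(U)[n]$ consist of the maps
$\lambda\in\Hom(V,U)$ such that $\lambda\D=-n\lambda$ and such that each
$\lambda(Y(a,x)v)$ is a Laurent polynomial in $1-e^{-x}$. Put $y=e^{-x}$, expand
at $y=0$, and define the modes of $v$ by
$$\lambda(Y(a,x)v)\ \longmapsto\ \sum_{j\ge 0}(v_{[n-j]}\lambda)(a)\,y^{j}.$$
After its denominators are cleared, $\lambda(Y(a,x_1)Y(u,x_2)v)$ is a power
series in $1-e^{-x_1}$ and $1-e^{-x_2}$ of bounded degree in each, hence a
polynomial. The two sides of the module axiom for
$H(U)=\oplus_{n\in\N}H(U)[n]$ are then two expansions of one rational function.
If $U$ is an $\tA$-module, it embeds in $H(U)[0]$ by
$w\mapsto(a\mapsto a\cdot w)$, and the submodule that it generates is $L(U)$.
Thus we need no Lie super-algebra, no P-B-W theorem, no Jacobi identity for
modules, and none of the binomial identities of the bimodule method. The
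associativity of $\tA$ follows as well, with no separate calculation.

The closest earlier work is \cite{li-ind}. The idea of finding the induced module
in $\Hom(V,U)$ by re-expanding rational functions is taken from there, as is the
embedding of $U$. That construction is for vertex operator algebras. It uses the
opposite vertex operators, which involve $L(0)$ and $L(1)$, and it imports a weak
$V\otimes V$-module structure from \cite{li-reg}. Our simplification comes from
letting $v$ act through the {\em second} argument of $Y(a,x)v$ and from grading
by the eigenvalues of $\D$. No conformal structure is then needed, and a single
polynomial gives both the stability of $H(U)$ and the module axiom. The proof of
polynomiality is a version of the classical rationality argument (cf.\
\cite{fhl}). For vertex operator algebras, Gui and Zhang
\cite[Appendix B]{gz} have also derived the algebra structure of Zhu algebras from
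a module structure on a dual space, using conformal blocks.

The plan is the following. In Section 2, we express the module axiom in terms of
rational functions. In Section 3, we construct $H(U)$. In Section 4, we deduce the
main theorem. The results of \cite[Section 4]{li-main} on changing the conformal
vector do not depend on that theorem, and we do not discuss them.

\section{$\phi$-coordinated modules and rational functions}

In this section, we fix the definitions, restate the module axiom for graded
modules, and read off the basic relations among the modes.

A {\em weak quantum vertex algebra with a constant $\cS$-map}
\cite{li-nonlocal,li-main} is a complex vector space $V$ with a vector $\vac$ and
a linear map $v\mapsto Y(v,x)=\sum_{n\in\Z}v_nx^{-n-1}\in\Hom(V,V((x)))$, subject
to two conditions. First, $Y(\vac,x)v=v$ and $Y(v,x)\vac\in v+xV[[x]]$. Second,
there is a linear operator $\cS$ on $V\otimes V$, written
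$\cS(v\otimes u)=\sum_i v^{(i)}\otimes u^{(i)}$, such that
\begin{align}
&x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y(u,x_1)Y(v,x_2)
-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)
\sum_iY(v^{(i)},x_2)Y(u^{(i)},x_1)\nonumber\\
&\hspace{3cm}=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)Y(Y(u,x_0)v,x_2).
\label{ejacobi}
\end{align}
We fix $V$ and $\cS$ for the whole paper, and we put $\D v=v_{-2}\vac$. The
following identities are standard (see \cite{li-nonlocal}):
\begin{gather}
Y(\D v,x)=\frac{d}{dx}Y(v,x),\qquad Y(v,x)\vac=e^{x\D}v,\label{eD}\\
Y(u,x)v=e^{x\D}\sum_iY(v^{(i)},-x)u^{(i)}.\label{eskew}
\end{gather}

\begin{de}[\cite{li-phi,li-main}]\label{dmodule}
Let $W=\oplus_{n\in\N}W[n]$ be a graded vector space, with $W[n]=0$ for $n<0$,
and let $v\mapsto Y_W(v,x)=\sum_{m\in\Z}v_{[m]}x^{-m}$ be a linear map from $V$ to
$(\End W)[[x,x^{-1}]]$ such that
\begin{equation}\label{egrading}
v_{[m]}W[n]\subset W[n-m],\qquad \vac_{[m]}=\delta_{m,0}.
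\end{equation}
We call $W$ an {\em $\N$-graded $\phi$-coordinated $V$-module} if for all
$u,v\in V$ there is $l\in\N$ with
\begin{gather}
(x_1-x_2)^{l}Y_W(u,x_1)Y_W(v,x_2)\in\Hom(W,W((x_1,x_2))),\label{eaxiom1}\\
(e^{x}-1)^{l}Y_W(Y(u,x)v,x_2)
=\big((x_1/x_2-1)^{l}Y_W(u,x_1)Y_W(v,x_2)\big)\big|_{x_1=x_2e^{x}}.
\label{eaxiom2}
\end{gather}
It is {\em irreducible} if it is nonzero and has no proper nonzero graded
submodule. Two such modules are {\em equivalent} if they are isomorphic after a
shift of the grading.
\end{de}

The sign in (\ref{egrading}) is the one used in \cite[Section 3]{li-main}, where
the $m$-th mode has degree $-m$.

A {\em rational function} with values in a vector space $E$ is an element $f$ of
$E\otimes\C(y)$. It has an expansion at $0$ in $E((y))$, an expansion at $\infty$
in $E((y^{-1}))$, and an expansion $f(e^{-x})\in E((x))$ at $1$. Each of the three
determines $f$, and each respects multiplication by $\C(y)$. We identify $f$ with
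its expansion at $0$. The {\em degree} of $f$ is the highest exponent in its
expansion at $\infty$.

Suppose that $W$ and $Y_W$ satisfy (\ref{egrading}). For $u,v\in V$, homogeneous
$w\in W$ and $N\in\Z$, set
\begin{equation}\label{ef}
f_N(y)=f_N(u,v,w;y)=\sum_{m\in\Z}u_{[m]}v_{[N-m]}w\,y^{m}\in W((y)).
\end{equation}
Then $Y_W(u,x_1)Y_W(v,x_2)w=\sum_Nf_N(x_2/x_1)x_2^{-N}$. The powers of $x_2$ in
this series are bounded below, and $x_1=x_2e^{x}$ means $x_2/x_1=e^{-x}$. So
(\ref{eaxiom1}) and (\ref{eaxiom2}) say exactly that for each homogeneous $w$:
\begin{itemize}
\item[(M1)] the series $(1-y)^{l}f_N(y)$, $N\in\Z$, are Laurent polynomials whose
degrees have a common upper bound;
\item[(M2)] $f_N(e^{-x})=(Y(u,x)v)_{[N]}w$ for all $N\in\Z$.
\end{itemize}

Next we recall Huang's algebra \cite{huang,li-main}. For $u,v\in V$, write
\begin{equation}\label{ec}
Y(u,\log(1+z))v=\sum_{j\in\Z}c_j(u,v)z^{j}.
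\end{equation}
Set $u*v=c_0(u,v)$, let $\tO$ be the span of all the vectors $c_1(u,v)$, and set
$\tA=V/\tO$. Until Section 4 we regard $\tA$ only as a vector space. Note that
the variables $z=e^{x}-1$ and $y=e^{-x}$ are related by $z^{-1}=y/(1-y)$.

The following facts are known (see \cite{li-phi,li-main}). We include a proof by
residues.

\begin{lem}\label{lmodes}
On an $\N$-graded $\phi$-coordinated $V$-module $W$ we have
\begin{gather}
(\D u)_{[m]}=-mu_{[m]},\label{emodeD}\\
u_{[m]}v_{[n]}-\sum_iv^{(i)}_{[n]}u^{(i)}_{[m]}
=\sum_{j\ge0}\frac{m^{j}}{j!}(u_jv)_{[m+n]}\label{ecomm}
\end{gather}
for $u,v\in V$, $m,n\in\Z$. On $W[0]$ we have $(u*v)_{[0]}=u_{[0]}v_{[0]}$, and
$b_{[0]}=0$ for $b\in\tO$.
\end{lem}

\begin{proof}
Since $f_N(u,\vac,w;y)=u_{[N]}w\,y^{N}$, (M2) gives
$(e^{x\D}u)_{[N]}=e^{-Nx}u_{[N]}$, whence (\ref{emodeD}). By this, (\ref{eskew})
and (M2), the rational functions $f_N(u,v,w;y)$ and
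$y^{N}\sum_if_N(v^{(i)},u^{(i)},w;y^{-1})$ have the same expansion at $1$. They
are therefore equal, and the expansion of $f_N$ at $\infty$ is
\begin{equation}\label{einfty}
\sum_{m\in\Z}\sum_iv^{(i)}_{[N-m]}u^{(i)}_{[m]}w\,y^{m}.
\end{equation}
By (M1), the form $y^{-m-1}f_{m+n}(y)\,dy$ has poles only at $0$, $\infty$ and
$1$. By (\ref{ef}), (\ref{einfty}) and (M2), its residues there are
$$u_{[m]}v_{[n]}w,\qquad -\sum_iv^{(i)}_{[n]}u^{(i)}_{[m]}w,\qquad
-\Res_xe^{mx}(Y(u,x)v)_{[m+n]}w.$$
Their sum is zero, which is (\ref{ecomm}).

Let $w\in W[0]$. By (\ref{ef}) and (\ref{einfty}), $f_0$ is regular at $0$ and at
$\infty$. Hence it is a polynomial in $y/(1-y)=z^{-1}$, with constant term
$f_0(0)=u_{[0]}v_{[0]}w$. By (M2), this polynomial is
$\sum_jc_j(u,v)_{[0]}w\,z^{j}$. The coefficients of $z^{0}$ and $z^{1}$ give the
last two assertions.
\end{proof}

\section{Constructing $\N$-graded $\phi$-coordinated $V$-modules in $\Hom(V,U)$}

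In this section, $U$ is an arbitrary vector space. We define a graded subspace
$H(U)$ of $\Hom(V,U)$ and prove that it is an $\N$-graded $\phi$-coordinated
$V$-module.

\begin{de}\label{dH}
For $n\in\N$, let $H(U)[n]$ be the space of all $\lambda\in\Hom(V,U)$ such that
for all $a,v\in V$:
\begin{itemize}
\item[(H1)] $\lambda(\D a)=-n\lambda(a)$;
\item[(H2)] $\lambda(Y(a,x)v)=\lambda_{a,v}(e^{-x})$ for some
$\lambda_{a,v}(y)\in U[y,(1-y)^{-1}]$.
\end{itemize}
Set $H(U)=\oplus_{n\in\N}H(U)[n]$. The function $\lambda_{a,v}$ is unique, so it
is linear in each of $\lambda,a,v$. For $\lambda\in H(U)[n]$, define
$v_{[m]}\lambda\in\Hom(V,U)$ by the expansion at $0$,
\begin{equation}\label{eaction}
\lambda_{a,v}(y)=\sum_{j\ge0}(v_{[n-j]}\lambda)(a)\,y^{j},
\end{equation}
and by $v_{[m]}\lambda=0$ for $m>n$.
\end{de}

Let $\lambda\in H(U)[n]$. By (H1) we have $\lambda e^{x\D}=e^{-nx}\lambda$. Hence
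$\lambda_{a,\vac}(y)=\lambda(a)y^{n}$, while $\lambda_{\vac,v}(y)=\lambda(v)$.
This gives
\begin{equation}\label{evacuum}
\vac_{[m]}\lambda=\delta_{m,0}\lambda,\qquad (v_{[n]}\lambda)(\vac)=\lambda(v).
\end{equation}
In the same way, (\ref{eskew}) gives
$\lambda_{u,v}(y)=y^{n}\sum_i\lambda_{v^{(i)},u^{(i)}}(y^{-1})$. The functions
$\lambda_{v^{(i)},u^{(i)}}$ are regular at $0$, so $\lambda_{u,v}$ has degree at
most $n$. In other words,
\begin{equation}\label{ebound}
\lambda(Y(u,x)v)\in s^{n}U[s^{-1}]\quad\mbox{for all }u,v\in V,
\quad\mbox{where }s=1-e^{-x}.
\end{equation}

The key step is the following lemma.

\begin{lem}\label{lpoly}
Let $\lambda\in H(U)[n]$ and $a,u,v\in V$, and let $l\in\N$ satisfy
$x^{l}Y(u,x)v\in V[[x]]$. For sufficiently large $k\in\N$, with
$$q(y_1,y_2)=(y_2-y_1)^{k}(1-y_1)^{k}(1-y_2)^{l},$$
there is a polynomial $p\in U[y_1,y_2]$, of degree at most $n+k+l$ in $y_2$, such
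that
\begin{align}
q(e^{-x_1},e^{-x_2})\,\lambda(Y(a,x_1)Y(u,x_2)v)&=p(e^{-x_1},e^{-x_2}),
\label{eproduct}\\
q(e^{-x_0-x_2},e^{-x_2})\,\lambda(Y(Y(a,x_0)u,x_2)v)&=p(e^{-x_0-x_2},e^{-x_2}).
\label{eiterate}
\end{align}
\end{lem}

\begin{proof}
Write $\cS(u\otimes a)=\sum_iu^{(i)}\otimes a^{(i)}$. Take $k$ so large that
$x^{k}Y(a,x)u$ and all $x^{k}Y(a^{(i)},x)v$ lie in $V[[x]]$, and set
$d(x_1,x_2)=(x_1-x_2)^{k}x_1^{k}x_2^{l}$. Consider (\ref{ejacobi}) for the pair
$a,u$, acting on $v$. Applying $\Res_{x_0}x_0^{k}x_1^{k}x_2^{l}$ and
$\Res_{x_1}x_0^{k}x_1^{k}x_2^{l}$, respectively, we get
\begin{gather}
d(x_1,x_2)Y(a,x_1)Y(u,x_2)v=d(x_1,x_2)\sum_iY(u^{(i)},x_2)Y(a^{(i)},x_1)v,
\label{elocal}\\
T(x_0+x_2,x_2)=d(x_0+x_2,x_2)Y(Y(a,x_0)u,x_2)v,\label{eassoc}
\end{gather}
where $T(x_1,x_2)$ denotes the left side of (\ref{elocal}). That side has no
negative powers of $x_2$, and the right side has no negative powers of $x_1$. So
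$T\in V[[x_1,x_2]]$. We have $q(e^{-x_1},e^{-x_2})=hd$ with $h\in\C[[x_1,x_2]]$.
Hence the left side of (\ref{eproduct}) is the power series
$$G=h\,\lambda(T)\in U[[x_1,x_2]]=U[[s_1,s_2]],\qquad s_i=1-e^{-x_i}.$$
In these variables, $hd=(s_1-s_2)^{k}s_1^{k}s_2^{l}$. By (\ref{ebound}), applied
to the left side of (\ref{elocal}), $G$ contains no power of $s_1$ above $n+2k$.
By (\ref{ebound}), applied to the right side, $G$ contains no power of $s_2$ above
$n+k+l$. Thus $G$ is a polynomial in $s_1,s_2$, which proves (\ref{eproduct}) and
the bound on the degree. By (\ref{eassoc}), the left side of (\ref{eiterate}) is
$G(x_0+x_2,x_2)$, and (\ref{eiterate}) follows.
\end{proof}

\begin{prop}\label{pH}
With the action (\ref{eaction}), $H(U)$ is an $\N$-graded $\phi$-coordinated
$V$-module.
\end{prop}

\begin{proof}
Fix $u,v\in V$, and $l\in\N$ with $x^{l}Y(u,x)v\in V[[x]]$. Let
$\lambda\in H(U)[n]$, and set $\mu_j=v_{[n-j]}\lambda$ for $j\in\N$. Given
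$a\in V$, take $k,q,p$ as in Lemma \ref{lpoly}.

\medskip
{\bf Claim 1:} $\mu_j\in H(U)[j]$.

By (\ref{eD}), $\lambda_{\D a,v}=-y\frac{d}{dy}\lambda_{a,v}$, so that
$\mu_j(\D a)=-j\mu_j(a)$. In (\ref{eiterate}), the coefficient of each power of
$x_0$ is an identity between rational functions of $y=e^{-x_2}$. Expanding these
at $y=0$ by (\ref{eaction}), and writing $x$ for $x_0$, we obtain
\begin{equation}\label{estep}
q(e^{-x}y,y)\sum_{j\ge0}\mu_j(Y(a,x)u)\,y^{j}=p(e^{-x}y,y)
\quad\mbox{in }U((x))[[y]].
\end{equation}
Now $q(ty,y)=y^{k}(1-t)^{k}(1-ty)^{k}(1-y)^{l}$, and the last two factors are
units of $\C[t][[y]]$. Therefore $(1-e^{-x})^{k}\mu_j(Y(a,x)u)$ is a polynomial in
$e^{-x}$. As $a$ and $u$ are arbitrary, $\mu_j$ satisfies (H2). This proves
Claim~1, which together with (\ref{evacuum}) gives (\ref{egrading}).

\medskip
{\bf Claim 2:} The series $f_N(y)=f_N(u,v,\lambda;y)$ satisfy (M1) and (M2).

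For $N>n$, both $f_N$ and $(Y(u,x)v)_{[N]}\lambda$ vanish by (\ref{egrading}). So
we consider $N=n-i$ with $i\in\N$. By Claim 1, the coefficient of each power of
$y$ in (\ref{estep}) is an identity between rational functions of $t=e^{-x}$. When
we expand these at $t=0$ by (\ref{eaction}), the sum in (\ref{estep}) becomes
$$\sum_{i,j\ge0}(u_{[j-i]}v_{[n-j]}\lambda)(a)\,t^{i}y^{j}
=\sum_{i\ge0}f_{n-i}(y)(a)\,(ty)^{i},$$
where evaluation at $a$ is coefficientwise. With $y_1=ty$ we thus have
\begin{equation}\label{eleft}
q(y_1,y)\sum_{i\ge0}f_{n-i}(y)(a)\,y_1^{i}=p(y_1,y)
\quad\mbox{in }U((y))[[y_1]].
\end{equation}
On the other hand, the coefficient of each power of $x_2$ in (\ref{eproduct}) is
an identity between rational functions of $y_1=e^{-x_1}$. Expanding at $y_1=0$,
and writing $x$ for $x_2$, we obtain
\begin{equation}\label{eright}
q(y_1,e^{-x})\sum_{i\ge0}\big((Y(u,x)v)_{[n-i]}\lambda\big)(a)\,y_1^{i}
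=p(y_1,e^{-x})\quad\mbox{in }U((x))[[y_1]].
\end{equation}
Since $q(0,y)\ne0$, the polynomial $q(y_1,y)$ is a unit of $\C(y)[[y_1]]$. Write
$p(y_1,y)/q(y_1,y)=\sum_{i\ge0}F_i(y)y_1^{i}$ with rational functions $F_i$.
Dividing (\ref{eleft}) and (\ref{eright}) by $q$ gives
\begin{equation}\label{eboth}
f_{n-i}(y)(a)=F_i(y),\qquad
\big((Y(u,x)v)_{[n-i]}\lambda\big)(a)=F_i(e^{-x}).
\end{equation}
Here $(1-y)^{l}F_i(y)$ is the coefficient of $y_1^{i}$ in
$$y^{-k}p(y_1,y)(1-y_1/y)^{-k}(1-y_1)^{-k},$$
so it is a Laurent polynomial of degree at most $n+l$. This bound depends on
neither $a$ nor $i$. Hence the series $(1-y)^{l}f_{n-i}(y)\in H(U)((y))$ contains
no power of $y$ above $n+l$, which is (M1). Now (\ref{eboth}), for all $a\in V$,
is (M2). As $l$ depends only on $u$ and $v$, the proof is complete.
\end{proof}

The space $\tO$ enters through the degree zero subspace.

\begin{lem}\label{lzero}
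If $\lambda\in\Hom(V,U)$ vanishes on $\tO$, then $\lambda\in H(U)[0]$, and
$(v_{[0]}\lambda)(a)=\lambda(a*v)$ for $a,v\in V$.
\end{lem}

\begin{proof}
From (\ref{eD}) and (\ref{ec}) we have
$$\D a=c_1(a,\vac),\qquad c_j(\D a,v)=jc_j(a,v)+(j+1)c_{j+1}(a,v).$$
The first identity gives (H1) with $n=0$. The second shows inductively that
$c_j(a,v)\in\tO$ for all $j\ge1$. So (H2) holds with the finite sum
$$\lambda_{a,v}(y)=\sum_{j\ge0}\lambda(c_{-j}(a,v))\Big(\frac{y}{1-y}\Big)^{j},$$
whose value at $y=0$ is $\lambda(a*v)$.
\end{proof}

\section{$\tA$-modules and irreducible $\N$-graded $\phi$-coordinated
$V$-modules}

In this section, we identify Li's module $L(U)$ with a submodule of $H(U)$ and
obtain the bijection. First we recover the algebra structure of $\tA$, which is
due to Huang \cite{huang} and, in the present generality, to Li \cite{li-main}.

\begin{coro}\label{calgebra}
The operation $*$ makes $\tA$ an associative algebra with identity $\vac+\tO$. For
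every $\N$-graded $\phi$-coordinated $V$-module $W$, the operators $v_{[0]}$ make
$W[0]$ an $\tA$-module.
\end{coro}

\begin{proof}
Take $U=V/\tO$, and let $\rho(v)$ be the restriction of $v_{[0]}$ to $H(U)[0]$. By
Proposition \ref{pH} and Lemma \ref{lmodes}, we have $\rho(u*v)=\rho(u)\rho(v)$,
$\rho(\vac)=1$ and $\rho(\tO)=0$. The quotient map $\pi:V\to U$ lies in $H(U)[0]$
by Lemma \ref{lzero}, and $(\rho(v)\pi)(\vac)=\pi(v)$ by (\ref{evacuum}). So
$\ker\rho=\tO$, and $\rho$ identifies $\tA$ with a unital subalgebra of
$\End H(U)[0]$. The second assertion now follows from Lemma \ref{lmodes}.
\end{proof}

We recall the definition of $L(U)$ from \cite{li-main} (cf.\ \cite{dlm}). Let
$\tU$ be the unital associative algebra generated by symbols $v[m]$, for $v\in V$
and $m\in\Z$, which are linear in $v$. Its defining relations are
$\vac[m]=\delta_{m,0}$ together with (\ref{emodeD}) and (\ref{ecomm}), with the
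symbols in place of the modes. It is graded by $\deg v[m]=-m$. For an $\tA$-module
$U$, let $\tM$ be the quotient of $\tU\otimes U$ by the $\tU$-submodule generated
by the vectors
$$v[m]\otimes w-\delta_{m,0}\,(1\otimes v\cdot w)
\qquad(v\in V,\ w\in U,\ m\ge0).$$
This is the induced module of \cite{li-main}. It is graded, with $1\otimes U$ in
degree zero. Relation (\ref{ecomm}) interchanges two adjacent mode indices, up to
shorter monomials, so $\tU$ is spanned by the monomials whose indices are
nondecreasing from left to right. It follows that $\tM$ is $\N$-graded and that
$\tM[0]$ is the image of $1\otimes U$.

Let $J(U)$ be the set of $\xi\in\tM$ such that the degree zero component of $X\xi$
vanishes for all $X\in\tU$. Equivalently, $J(U)$ is the largest graded submodule
that meets $\tM[0]$ trivially. Set
$$L(U)=\tM/J(U).$$

By Lemma \ref{lmodes}, an $\N$-graded $\phi$-coordinated $V$-module $W$ is a graded
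$\tU$-module. By the definition of $\tM$, every $\tA$-homomorphism $U\to W[0]$
therefore induces a graded $\tU$-homomorphism $\tM\to W$.

We can now prove \cite[Theorem 3.6]{li-main} without Assumption A.

\begin{thm}\label{tmain}
Let $V$ be a weak quantum vertex algebra with a constant $\cS$-map, and let $U$ be
an $\tA$-module. With $v_{[m]}$ acting as $v[m]$, $L(U)$ is an $\N$-graded
$\phi$-coordinated $V$-module, and the natural map $U\to L(U)[0]$ is an isomorphism
of $\tA$-modules. If $U$ is irreducible, then so is $L(U)$; in fact $L(U)$ then has
no proper nonzero submodule, graded or not.
\end{thm}

\begin{proof}
For $w\in U$, define $\iota(w)\in\Hom(V,U)$ by $\iota(w)(a)=a\cdot w$. The map
$\iota$ is injective, as $\iota(w)(\vac)=w$. By Lemma \ref{lzero},
$\iota(w)\in H(U)[0]$ and
$$(v_{[0]}\iota(w))(a)=(a*v)\cdot w=\iota(v\cdot w)(a).$$
So $\iota$ induces a graded homomorphism $\Phi:\tM\to H(U)$. The injection $\iota$
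is the composition of the surjection $U\to\tM[0]$ with $\Phi$. Hence $U\to\tM[0]$
is bijective and $\Phi$ is injective on $\tM[0]$. In particular, $L(U)[0]=U$ and
$\ker\Phi\subset J(U)$. Conversely, let $\xi\in J(U)$ have degree $n$. For every
$v\in V$ we have $v[n]\xi\in J(U)\cap\tM[0]=0$, and so by (\ref{evacuum})
$$\Phi(\xi)(v)=(v_{[n]}\Phi(\xi))(\vac)=0.$$
Thus $\ker\Phi=J(U)$, and $\Phi$ identifies $L(U)$ with a graded subspace of $H(U)$
that is stable under all modes. By Proposition \ref{pH}, $L(U)$ is an $\N$-graded
$\phi$-coordinated $V$-module.

Let $K$ be a nonzero submodule of $L(U)\subset H(U)$. Take
$\lambda=\lambda_0+\cdots+\lambda_n\in K$ with $\deg\lambda_j=j$ and
$\lambda_n\ne0$, and choose $v\in V$ with $\lambda_n(v)\ne0$. By (\ref{evacuum}),
$v_{[n]}\lambda=v_{[n]}\lambda_n$ is a nonzero element of the $\tA$-submodule
$K\cap U$ of $U$. If $U$ is irreducible, then $K\supset U$, and hence $K=L(U)$.
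\end{proof}

The bijection follows in the usual way (cf.\ \cite{zhu,dlm}). We shift the grading
of each irreducible module $W$ so that $W[0]\ne0$. An equivalence between two such
modules then preserves degrees.

\begin{coro}\label{cbijection}
For any weak quantum vertex algebra $V$ with a constant $\cS$-map, the assignments
$U\mapsto L(U)$ and $W\mapsto W[0]$ are mutually inverse bijections between the
isomorphism classes of irreducible $\tA$-modules and the equivalence classes of
irreducible $\N$-graded $\phi$-coordinated $V$-modules.
\end{coro}

\begin{proof}
In view of Theorem \ref{tmain}, it remains to show that if $W$ is irreducible, then
$W[0]$ is irreducible and $W\simeq L(W[0])$. Let $U$ be a nonzero $\tA$-submodule
of $W[0]$, and let $\Psi:\tM\to W$ be the induced map. Its image is a nonzero
graded submodule with degree zero subspace $U$. So $\Psi$ is onto and $U=W[0]$,
which shows that $W[0]$ is irreducible. As $\Psi$ is injective in degree zero,
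$\ker\Psi\subset J(U)$. The graded submodule $\Psi(J(U))$ meets $W[0]$ trivially,
so it is zero. Therefore $\ker\Psi=J(U)$ and $W\simeq L(W[0])$.
\end{proof}

\end{document}
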